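\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\ndeg}{\nu^{\mathrm{deg}}}
\newcommand{\nthr}{\nu^{\mathrm{thr}}}
\newcommand{\nclo}{\nu^{\mathrm{clo}}}
\newcommand{\nbet}{\nu^{\mathrm{bet}}}

\title{Short Proofs for Game-Theoretic Centrality Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A game-theoretic centrality measure ranks the nodes of a network by
their payoffs in a cooperative game played on it. The main result of
Szczepa\'nski's dissertation (2015) is that such extensions of degree,
closeness and betweenness can be computed in polynomial time. We give a short,
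self-contained proof. Each of the three group centralities is a signed sum of
games that ask whether a coalition meets a fixed set, and the payoffs in such a
game can be read from a table. This yields all the running times that the
dissertation obtains for these measures, and improves those for Semivalue-based
betweenness by a factor of $|V|$. We also give short proofs of its two other
principal results: the \#P-hardness of the Shapley value in connectivity games,
and the tractability of generalized read-once marginal contribution networks.

\medskip
\noindent\textbf{Keywords:} \textit{Shapley value, Semivalues, Owen value,
network centrality, hitting games}
\end{abstract}

\section{Introduction}

\noindent The Shapley value turns an evaluation of groups into an evaluation of
individuals \citep{Shapley53}. Applied to the group centralities of
\citet{EB99}, it ranks each node of a network by what it adds to groups of
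other nodes. The definition involves exponentially many groups. Nevertheless,
\citet{Szcz15} showed that the resulting extensions of degree, closeness and
betweenness are computable in polynomial time, in several cases also for more
general solution concepts. This is the main result of that dissertation. It
occupies Chapters 4--6, and we collect it in Theorem~\ref{th:main}.

The original proofs fix a node, classify the ways in which it can raise or
lower the value of a coalition, and count the coalitions or permutations in
each class. This is done anew for each measure and solution concept. We instead
decompose the game before choosing the node or the solution concept. Let
$h_S(C)$ be $1$ if the coalition $C$ meets the set $S$, and $0$ otherwise. Then:
\begin{itemize}
\item a node is a neighbour of $C$ when $C$ meets its closed neighbourhood but
not the node itself;
\item the distance from $C$ to a node is determined by which balls around that
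node $C$ meets;
\item a path is controlled by $C$ when $C$ meets the path but not its ends.
\end{itemize}
So all three games are linear combinations of the games $h_S$, and only one
marginal contribution has to be analysed.

Our contributions are as follows. Section~\ref{sec:main} proves
Theorem~\ref{th:main} in this way, using no outside result other than the
standard shortest-path algorithms. Sections~\ref{sec:conn} and~\ref{sec:nets},
which are independent of that proof, treat the two further results announced in
the abstract of the dissertation. We do not revisit its experiments, its
exponential-time algorithms or its approximation methods, including the one for
its game $g_5$.

\section{Preliminaries}

\noindent In this section we define the solution concepts and then the games to
which they are applied.

\subsection{Solution Concepts}

\noindent A \emph{game} on a set $V$ of $n$ players is a function
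$\nu:2^V\to\mathbb R$ with $\nu(\emptyset)=0$. Let $\gamma$ be a probability
distribution on $\{0,\dots,r-1\}$. A \emph{$\gamma$-random subset} of a set of
$r-1$ elements is obtained by drawing a size from $\gamma$ and then a uniformly
random subset of that size.

\begin{definition}[Coalitional Semivalue]
Let $V$ be partitioned into $M$ communities. Fix a distribution $\beta$ on
$\{0,\dots,M-1\}$ and, for each community $Q$, a distribution $\alpha_Q$ on
$\{0,\dots,|Q|-1\}$. For $v\in Q$, let $R$ be the union of a $\beta$-random set
of the other communities and an independent $\alpha_Q$-random subset of
$Q\setminus\{v\}$. The payoff of $v$ is
\[
\phi_v(\nu)=\mathbb E\big[\nu(R\cup\{v\})-\nu(R)\big].
\]
\end{definition}

\noindent The payoff is linear in $\nu$. The case $M=1$ gives the
\emph{Semivalues} \citep{DNW81}, and uniform distributions give the \emph{Owen
value} \citep{Owen77}. Both restrictions together give the \emph{Shapley
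value}, for which $R$ is the set of predecessors of $v$ in a uniformly random
order of $V$.

\subsection{Group Centralities}

\noindent Let $G=(V,E)$ be a simple graph, directed or not, with $n$ nodes and
$m$ edges. An undirected edge counts as two opposite arcs. Arcs have positive
lengths $\lambda(v,w)$, all equal to $1$ if $G$ is unweighted. We write $N(u)$
for the set of nodes with an arc to $u$, and put $N[u]=N(u)\cup\{u\}$ and
$\dist(C,u)=\min_{v\in C}\dist(v,u)$. The set of shortest paths from $s$ to $t$
is $P_{st}$, and $\sigma_{st}=|P_{st}|$. A path $p$ is also regarded as the set
of its nodes, ends included, so $|p|$ is its number of nodes. Sums over pairs
$(s,t)$ range over the ordered pairs with $\sigma_{st}>0$, including $s=t$.

\begin{definition}[Centrality games]
The \emph{degree}, \emph{threshold degree}, \emph{closeness} and
\emph{betweenness} of a nonempty coalition $C$ are
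\begin{align*}
\ndeg(C)&=\sum_{u\notin C:\ N(u)\cap C\ne\emptyset} f(u), &
\nthr(C)&=\big|\{u: u\in C \text{ or } |N(u)\cap C|\ge k_u\}\big|,\\
\nclo(C)&=\sum_{u\in V} f_u(\dist(C,u)), &
\nbet(C)&=\sum_{s,t\notin C}\frac{|\{p\in P_{st}:p\cap C\neq\emptyset\}|}{\sigma_{st}}.
\end{align*}
The real weights $f(u)$, the integers $k_u\ge1$ and the functions
$f_u:[0,\infty]\to\mathbb R$ are arbitrary.
\end{definition}

\noindent In the notation of the dissertation, $\nthr$ is the game $g_2$, and it
is $g_1$ when all $k_u=1$. The game $\nclo$ is $g_3$ when each $f_u$ is the
indicator of an interval $[0,d_u]$, and $g_4$ when all $f_u$ coincide. The games
$\nbet$ and $\ndeg$ are those of Chapters 5 and~6. To count unordered pairs in
an undirected graph, halve $\nbet$.

As in the dissertation, an arithmetic operation or an evaluation of $f$ or $f_u$
costs one step.\footnote{For rational data the algorithms below are also
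polynomial in the bit model. They divide only by integers up to $n$ and by the
counts $\sigma_{st}\le2^n$, and all intermediate numbers have polynomial
length.} In running times we assume $m=\Omega(n)$; otherwise read $m+n$ for $m$.
Distances from or to one node take time $O(m)$ in an unweighted graph and
$O(m+n\log n)$ in a weighted one \citep{FT87}.

\section{Related Work}

\noindent Three lines of earlier work bear on this paper: algorithms for
game-theoretic centrality, decompositions of games, and the complexity of
succinctly represented games.

\paragraph{Algorithms.} The positive results of the dissertation also appear in
\citet{Mich13a}, \citet{Szcz14} and \citet{Szcz16}. \citet{Tark16} treat
closeness in networks with communities. The closest unified treatment is that
of \citet{Tark18}, who prove polynomial computability of Semivalues within a
general framework and then express each measure in it. That approach counts
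coalitions size by size, and it also covers normalized measures that we do not
consider. In our proof, one identity per measure takes the place of the
framework, and coalition sizes enter only through tables that do not depend on
the edges.

\paragraph{Decompositions.} The ingredients of our proof are known. The games
$h_S$ are the duals of the unanimity games of \citet{Shapley53}. Their Shapley
values underlie the work of \citet{BB02} on domination in digraphs and of
\citet{CT17} on influence spread. The telescoping sum used for closeness is the
airport-game argument of \citet{LO73}, applied to another network game by
\citet{RK26}. \citet{KS26} write group betweenness, with endpoints included, as
a sum over the shortest paths that a group meets. Our two passes over the
shortest paths follow \citet{Brandes01}, and \citet{Gud26} use forward and
backward path counts indexed by length to find a Shapley value on an acyclic
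graph. What we add is the observation that these devices together give all of
Theorem~\ref{th:main}, with its running times and for its most general solution
concepts.

\paragraph{Succinct games.} Sections~\ref{sec:conn} and~\ref{sec:nets} use
random arrival times, that is, the multilinear extension of \citet{Owen72}. The
original proof of Theorem~\ref{th:hard} \citep{Mich13b,Szcz15} passes through
connected spanning subgraphs and a cited determinant evaluation. We keep its
idea of adding players and solving a linear system, which is also in
\citet{Aziz09}. That connected sets are hard to count in split graphs is due to
\citet{SSS91}; we include a proof. Theorem~\ref{th:nets} extends a result of
\citet{Elkind09} to ordered coalitions. The dissertation proves it by
recurrences that count interleavings, separately for each of the two values.

\section{Polynomial Algorithms for Degree, Closeness and Betweenness}\label{sec:main}

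\noindent In this section we prove the main theorem. Table~\ref{tab} compares
its bounds with the original ones.

\begin{theorem}[Main theorem]\label{th:main}
The payoffs of all nodes can be computed exactly within the following bounds.
\begin{enumerate}
\item[(a)] For $\ndeg$: any Coalitional Semivalue in time $O(n^2)$, and the
Owen value in time $O(n+m)$. For $\nthr$: the Shapley value in time $O(n+m)$.
\item[(b)] For $\nclo$: any Coalitional Semivalue in time
$O(nm+n^2\log n+n^2M)$.
\item[(c)] For $\nbet$: any Semivalue in time $O(nm)$ and space $O(n+m)$ if $G$
is unweighted, and in time $O(n^2m)$ and space $O(n^2)$ if $G$ is weighted.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Game & Solution concept & \citet{Szcz15} & Theorem~\ref{th:main}\\
\midrule
threshold degree & Shapley value & $O(n+m)$ & $O(n+m)$\\
degree & Owen value & $O(n+m)$ & $O(n+m)$\\
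 & Coalitional Semivalue & $O(n^3)$ & $O(n^2)$\\
closeness & Shapley value & $O(nm+n^2\log n)$ & $O(nm+n^2\log n)$\\
betweenness, unweighted & Shapley value & $O(nm)$ & $O(nm)$\\
 & Semivalue & $O(n^2m)$ & $O(nm)$\\
betweenness, weighted & Shapley value & $O(n^2m+n^2\log n)$ & $O(n^2m)$\\
 & Semivalue & $O(n^3m+n^3\log n)$ & $O(n^2m)$\\
\bottomrule
\end{tabular}
\caption{The exact polynomial-time centrality algorithms of the dissertation.}
\label{tab}
\end{table}

\subsection{The Marginal Contribution in a Hitting Game}

\noindent For a distribution $\gamma$ on $\{0,\dots,r-1\}$ and $1\le j\le r$,
let $q_\gamma(j)$ be the probability that a $\gamma$-random subset misses $j-1$
prescribed elements:
\[
q_\gamma(j)=\sum_{k=0}^{r-1}\gamma(k)\binom{r-j}{k}\Big/\binom{r-1}{k}.
\]
The quotient equals $1$ at $j=1$ and is multiplied by $(r-j-k)/(r-j)$ in passing
from $j$ to $j+1$. Hence $q_\beta$ and all the $q_{\alpha_Q}$ can be tabulated in
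total time $O(n^2)$ and space $O(n)$. If $\gamma$ is uniform, then
$q_\gamma(j)=1/j$, the probability that a player precedes $j-1$ given others in
a random order. So the Owen and Shapley values need no tabulation.

\begin{proposition}[Hitting games]\label{prop}
Let $h_S(C)=1$ if $C\cap S\ne\emptyset$, and $h_S(C)=0$ otherwise. Let $c(S)$ be
the number of communities that meet $S$. Then $\phi_v(h_S)=0$ for $v\notin S$,
and for each community $Q$,
\[
\phi_v(h_S)=q_\beta\big(c(S)\big)\,q_{\alpha_Q}\big(|S\cap Q|\big)
\qquad\text{for } v\in S\cap Q.
\]
In particular, a Semivalue pays $q(|S|)$ to each member of $S$, where
$q=q_{\alpha_V}$.
\end{proposition}

\begin{proof}
The difference $h_S(R\cup\{v\})-h_S(R)$ is $1$ if $v\in S$ and $R$ misses $S$,
and $0$ otherwise. For $v\in S\cap Q$, the set $R$ misses $S$ exactly when the
first draw misses the $c(S)-1$ other communities that meet $S$, and the second
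misses the $|S\cap Q|-1$ other members of $S\cap Q$. The draws are independent.
\end{proof}

\subsection{Degree Centrality}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
A node $u$ is counted in $\ndeg(C)$ when $C$ meets $N[u]$ but not its subset
$\{u\}$. Thus
\begin{equation}\label{eq:deg}
\ndeg=\sum_{u\in V}f(u)\big(h_{N[u]}-h_{\{u\}}\big).
\end{equation}
For each set in this sum, one scan counts its members in the communities it
meets, and a second pays them according to Proposition~\ref{prop}. The sets have
total size $O(n+m)$. Adding the cost of the tables gives both bounds.

The game $\nthr$ is a sum over $u$ of indicators, each depending only on
$C\cap N[u]$. As the nodes arrive in random order, the indicator of $u$ changes
exactly once, from $0$ to $1$. The change is made by $u$ if $u$ is among the
first $k_u$ members of $N[u]$, which has probability
$\rho_u=\min(1,k_u/|N[u]|)$. Otherwise it is made by a member of $N(u)$, all
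being equally likely. So this indicator pays $\rho_u$ to $u$ and
$(1-\rho_u)/|N(u)|$ to each member of $N(u)$. There are $O(n+m)$ payments.
\end{proof}

\subsection{Closeness Centrality}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Fix $u$ and list the nodes as $w_1,\dots,w_n$ by nondecreasing distance to $u$,
breaking ties arbitrarily. Put $S_i=\{w_1,\dots,w_i\}$,
$x_i=f_u(\dist(w_i,u))$ and $x_{n+1}=0$. The summand of $\nclo$ that belongs to
$u$ is the game
\begin{equation}\label{eq:clo}
\sum_{i=1}^n (x_i-x_{i+1})\,h_{S_i}.
\end{equation}
Indeed, if $w_j$ is the first member of $C$ in the list, then $C$ meets exactly
$S_j,\dots,S_n$, and the sum telescopes to $x_j$. By Proposition~\ref{prop},
this game pays the node $w_j\in Q$ the amount
\[
\sum_{i=j}^n (x_i-x_{i+1})\,q_\beta\big(c(S_i)\big)\,q_{\alpha_Q}\big(|S_i\cap Q|\big).
\]
For a fixed $Q$, a forward scan of the list gives all the counts $c(S_i)$ and
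$|S_i\cap Q|$, and a backward scan gives these suffix sums. Each $u$ therefore
costs $O(m+n\log n+nM)$.
\end{proof}

\subsection{Betweenness Centrality}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
A path $p\in P_{st}$ is counted in $\nbet(C)$ when $C$ meets $p$ but not its
subset $\{s,t\}$. Thus
\begin{equation}\label{eq:bet}
\nbet=\sum_{s,t}\ \sum_{p\in P_{st}}\frac{h_p}{\sigma_{st}}\;-\;\sum_{s,t}h_{\{s,t\}}.
\end{equation}
The second sum has at most $n^2$ terms, each of which Proposition~\ref{prop}
settles in constant time. In the first sum, the terms with a fixed source $s$
pay the node $v$ the amount
\begin{equation}\label{eq:pay}
\sum_{t}\ \sum_{p\in P_{st}:\ v\in p}\frac{q(|p|)}{\sigma_{st}}.
\end{equation}
We compute this for all $v$ at once. Let $D$ be the graph on the nodes reachable
from $s$, with those arcs $(v,w)$ for which
$\dist(s,w)=\dist(s,v)+\lambda(v,w)$. It is acyclic, and its paths from $s$ are
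exactly the shortest paths from $s$ in $G$.

Let $A(v,i)$ be the number of paths in $D$ from $s$ to $v$ with $i$ nodes, so
that $\sigma_{sv}=\sum_iA(v,i)$. Call $(v,i)$ a \emph{state} if $A(v,i)>0$. For
a state, let $B(v,i)$ be the sum of $q(i+|p'|-1)/\sigma_{st}$ over all $t$ and
all paths $p'$ in $D$ from $v$ to $t$, including the one-node path. Cutting $p$
at $v$ shows that \eqref{eq:pay} equals
\[
\sum_{i:\ (v,i)\text{ is a state}}A(v,i)\,B(v,i).
\]
The only state of $s$ is $(s,1)$, with $A(s,1)=1$. Removing the last or the first
arc of a path gives
\[
A(w,i+1)=\sum_{v:\,(v,w)\in D}A(v,i),
\qquad
B(v,i)=\frac{q(i)}{\sigma_{sv}}+\sum_{w:\,(v,w)\in D}B(w,i+1).
\]
A pass in topological order, sending each state along the outgoing arcs, finds
the states and $A$. A pass in reverse order finds $B$. If each node has at most
$L$ states, this takes time $O(Lm)$ and space $O(m+Ln)$. In an unweighted graph
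$L=1$, since $i=\dist(s,v)+1$. In a weighted graph $L\le n$. Repeating for the
$n$ sources gives the bounds, which also cover the distances and the table $q$.
\end{proof}

\noindent This completes the proof of Theorem~\ref{th:main}.

\begin{example}
On the undirected path with nodes $a,b,c$, identity \eqref{eq:bet} reduces to
$\nbet=2h_{\{a,b,c\}}-2h_{\{a,c\}}$. A Semivalue therefore pays $2q(3)$ to $b$
and $2q(3)-2q(2)$ to each end. For the Shapley value these are $2/3$ and $-1/3$.
\end{example}

\section{The Complexity of the Connectivity Game}\label{sec:conn}

\noindent We turn to the negative result of the dissertation. Here and in the
next section, the random order is generated by giving the players independent
arrival times, uniform on $[0,1]$.

\begin{definition}[Connectivity game]
In an undirected graph, a coalition is \emph{connected} if it is nonempty and
induces a connected subgraph. The connectivity game has value $1$ on connected
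coalitions and $0$ on all others.
\end{definition}

\noindent We use two standard facts. Counting the independent sets of a graph is
\#P-complete \citep{PB83}, and a nonsingular rational linear system can be
solved in polynomial time \citep{Edmonds67}.

\begin{theorem}\label{th:hard}
Computing the Shapley value of the connectivity game is \#P-hard under
polynomial-time Turing reductions.
\end{theorem}

\begin{proof}
We first count the connected coalitions of an $n$-node graph $G$ from Shapley
values. Delete each node independently with probability $y$, and let $F(y)$ be
the probability that the remaining coalition is not connected. Then $F$ is a
polynomial of degree at most $n$, and the required count is $2^n(1-F(1/2))$.

For $i=0,\dots,n$, add to $G$ a set of $i+1$ new nodes, each adjacent to all
other old and new nodes. Let $v$ be one of them. It contributes $1$ if no other
new node precedes it and the old nodes preceding it are not a connected
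coalition. Otherwise it contributes $0$. Conditioning on its arrival time $1-y$,
its Shapley value is $\int_0^1y^iF(y)\,dy$. These values give $n+1$ linear
equations for the coefficients of $F$, with matrix $(1/(i+j+1))_{i,j=0}^n$. The
matrix is nonsingular, since a polynomial of degree at most $n$ that is
orthogonal to $1,y,\dots,y^n$ is orthogonal to itself. So we can recover $F$.

Now let $H$ be a graph with at least one edge on a set $U$ of $r$ nodes. Build
$G$ by making $U$ a clique and adding, for each edge of $H$, $r+1$ \emph{edge
nodes} adjacent only to the two ends of that edge. Let $K$ be the number of edge
nodes, and let $e(W)$ be the number of edges of $H$ inside $W\subseteq U$. A
connected coalition disjoint from $U$ is a single edge node. A coalition that
meets $U$ in $U\setminus W\neq\emptyset$ is connected exactly when it omits the
$(r+1)e(W)$ edge nodes with both neighbours in $W$. So the number of connected
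coalitions, divided by $2^K$, is
\[
K2^{-K}+\sum_{W\subsetneq U}2^{-(r+1)e(W)}.
\]
Each independent set $W$ of $H$ contributes $1$. The other terms of the sum total
less than $2^r2^{-(r+1)}=1/2$, and $K2^{-K}\le1/2$. The integer part is therefore
the number of independent sets of $H$.
\end{proof}

\section{Generalized Read-Once Marginal Contribution Networks}\label{sec:nets}

\noindent Finally, we consider games on \emph{ordered coalitions}, that is, on
sequences of distinct players.

\begin{definition}[Generalized read-once MC-Net]
A sequence satisfies the atom $\{v_1,\dots,v_r\}$ if it contains these players,
and the atom $\langle v_1,\dots,v_r\rangle$ if it contains them in this relative
order. A rule consists of a rational weight and a formula, built from atoms with
$\neg,\wedge,\vee,\oplus$, in which no player occurs twice. Given a list of
rules, $\nu(T)$ is the total weight of those that the sequence $T$ satisfies.
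\end{definition}

\noindent Let $T$ be the sequence of predecessors of $v$ in a uniformly random
order, and consider $\mathbb E[\nu(T')-\nu(T)]$. If $T'$ is $T$ with $v$
appended, this is the value of \citet{NR94}. If $T'$ is $T$ with $v$ inserted at
a uniformly random position, it is the value of \citet{SB97}.

\begin{theorem}\label{th:nets}
Both values can be computed in time polynomial in the size of a generalized
read-once MC-Net.
\end{theorem}

\begin{proof}
By linearity, consider one rule of weight $1$. Condition on the arrival time $x$
of $v$, so that $T$ lists the players arriving before $x$ in order of arrival.
Appending $v$ means giving it the time $x$. Inserting it at a uniformly random
position means giving it a fresh uniform time in $[0,x]$, since the times of the
members of $T$ are then, given their set, independent and uniform on that same
interval. An atom with $r$ players holds with the following probability:
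\begin{center}\small
\begin{tabular}{lcccc}
\toprule
 & $v$ not in the atom & \multicolumn{3}{c}{$v$ in the atom}\\
\cmidrule(l){3-5}
 & & left out & appended & inserted\\
\midrule
$\{\cdots\}$ & $x^r$ & $0$ & $x^{r-1}$ & $x^{r-1}$\\
$\langle\cdots\rangle$ & $x^r/r!$ & $0$ &
$x^{r-1}/(r-1)!$ if $v$ is listed last, else $0$ & $x^{r-1}/r!$\\
\bottomrule
\end{tabular}
\end{center}
In each of the three cases, the truth of a subformula depends only on the times
of its own players. The two arguments of a connective share no player, so they
are independent. If they hold with probabilities $a$ and $b$, then
$\neg,\wedge,\vee,\oplus$ give $1-a$, $ab$, $a+b-ab$ and $a+b-2ab$, respectively.
Working up from the atoms, we obtain the probabilities that $T$ and $T'$ satisfy
the formula, as polynomials in $x$. The value of $v$ is the integral over $[0,1]$
of the second minus the first.

All these polynomials have degree at most $n$. The denominators of their
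coefficients divide $n!$, and by induction the absolute values of the
coefficients sum to at most $4^\ell$ for a subformula with $\ell$ connectives.
Hence the computation is polynomial.
\end{proof}

\section{Summary and Possible Extensions}

\noindent The polynomial-time computability of game-theoretic degree, closeness
and betweenness follows from Proposition~\ref{prop} and the identities
\eqref{eq:deg}, \eqref{eq:clo} and \eqref{eq:bet}. Negative marginal
contributions need no separate analysis, since they are the negative terms of
these identities. The solution concept enters only through the tables $q$, so the
graph need not be traversed once per coalition size. This is the source of the
factor $n$ saved for betweenness.

Identity \eqref{eq:bet} also gives a formula for Owen value-based betweenness,
whose complexity the dissertation leaves open. That formula depends on the number
of distinct communities on each shortest path, which our two passes do not track,
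and we do not settle the question here.

\end{document}
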